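\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof that Maximum Cut on Interval Graphs\\ of Interval Count Two is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interval count of an interval graph is the least number of lengths needed to represent it by intervals. Barsukov and Roy proved that Maximum Cut is NP-complete for interval count two, by a reduction that moves chains of long intervals past one another with switch gadgets. We give a short self-contained proof in which nothing is switched. Our graph consists of periodically placed copies of one gadget, pairs of long intervals joining them, and runs of disjoint short intervals. A single identity for the cut value replaces the analysis of the optimal colorings of individual gadgets.
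\end{abstract}

\noindent\textbf{Keywords:} maximum cut, interval graph, interval count, NP-completeness

\section{Introduction}

Given a simple graph $G$ and an integer $k$, the Maximum Cut problem asks whether the vertices of $G$ can be split into two classes so that at least $k$ edges join different classes.

Garey, Johnson and Stockmeyer~\cite{gjs} proved that this problem is NP-complete, and theirs is the only earlier result on which our proof depends. Hardness persists on split and co-bipartite graphs~\cite{bj}, unit disk graphs~\cite{dk} and permutation graphs~\cite{perm}. In contrast, planar graphs~\cite{hadlock}, line graphs~\cite{guruswami} and graphs of bounded treewidth~\cite{bj} admit polynomial-time algorithms.

Three papers lead up to the present one. Adhikary, Bose, Mukherjee and Roy~\cite{abmr} established NP-completeness on interval graphs. De Figueiredo, de Melo, Oliveira and Silva~\cite{four} showed that four interval lengths suffice, and Barsukov and Roy~\cite{br} brought this number down to two. Approximation schemes for interval graphs were found recently~\cite{aa,dl}, while the case of a single length is still open, see~\cite{aa}. We give a new and much shorter proof of the theorem of Barsukov and Roy.

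\begin{theorem}[\cite{br}]\label{th:main}
Maximum Cut remains NP-complete when the input is an interval graph of interval count two, even if a model with two lengths is supplied.
\end{theorem}

\section{Preliminaries}

All intervals are closed. An \emph{interval model} of a graph assigns an interval to each vertex so that two distinct vertices are adjacent exactly when their intervals meet. We identify vertices with their intervals, and we allow several copies of the same interval. The \emph{interval count} of an interval graph is the least number of distinct lengths in a model of it. Our models have \emph{short} intervals, of length $1$, and \emph{long} intervals, of one common length $\alpha>1$. A \emph{block} is a set of copies of one short interval.

We view a partition of the vertices of a graph $H$ as a \emph{coloring} $\chi\colon V(H)\to\{+1,-1\}$, where $+1$ is Red and $-1$ is Blue. The number of edges whose ends have different colors is denoted by $\cut_H(\chi)$. For $S\subseteq V(H)$, put $\chi(S):=\sum_{v\in S}\chi(v)$. As is standard, we work with the \emph{energy}
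\begin{equation}\label{eq:energy}
\Phi(\chi):=\sum_{uv\in E(H)}\chi(u)\chi(v)=|E(H)|-2\cut_H(\chi),
\end{equation}
so that large cuts are colorings of small energy. If $S$ and $S'$ are disjoint and completely joined, then the edges between them contribute $\chi(S)\chi(S')$ to the energy.

\section{Background}

The reduction of Adhikary et al.~\cite{abmr} starts from a cubic graph. It places large gadgets for the vertices and the edges along the line and records incidences by long \emph{link intervals}, whose lengths depend on the distances between the gadgets. De Figueiredo et al.~\cite{four} replace a link interval by a chain of intervals of a fixed length, with a gadget passing the color from each one to the next. Such chains keep their relative order. This is an obstacle, because an edge gadget has to receive two chains that may be separated by others. In~\cite{four} it is overcome with an additional length.

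Barsukov and Roy~\cite{br} overcome it by reordering the chains. They build vertex, edge and join gadgets out of \emph{3-blocks}, and add a switch gadget of sixteen blocks that exchanges two neighboring chains. Most of their proof is devoted to laying out the switches and to determining, up to a few exceptional intervals, how a maximum cut colors each gadget.

We borrow links and chains from~\cite{abmr,four}. From~\cite{br} we borrow the 3-block, the idea of analyzing it by completing a square, and the observation that a link is inverted when it is attached to the central block rather than to an outer one. Our edge gadget is an independent set attached to a clique, a device that also appears in the reduction of Bodlaender and Jansen for split graphs~\cite{bj}. What is new is that an edge gadget meets \emph{all} the chains and the unwanted ones cancel, so that no reordering is needed.

\section{Overview of the reduction}

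Let $G$ be an arbitrary graph with $m$ edges. We build a graph $H$ in which every vertex $i$ of $G$ is a chain of $m+1$ 3-blocks storing a color $f(i)$. Consecutive 3-blocks of a chain are joined by two long intervals. The chains run side by side, so the long intervals form $m$ layers, one for each edge of $G$.

A long interval has two possible positions, one unit apart, and these force opposite colors on it. Thus a pair with one interval in each position has color sum $0$, whereas a pair in a common position has color sum $\pm2f(i)$. In the layer of an edge $uv$ we let all pairs cancel except those of $u$ and $v$, and we arrange that the total is $\pm2\bigl(f(u)-f(v)\bigr)$. A short interval meeting the whole layer can therefore lower the energy by $4$ if $uv$ is cut, and cannot lower it otherwise. We insert enough such intervals to outweigh the unintended interactions, and we make the blocks larger still, so that breaking a chain never pays.

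\begin{example}
Let $V(G)=\{0,1,2\}$, and let the first edge join $0$ and $2$. The six long intervals of the first layer, shown in Figure~\ref{fig:layer}, are forced to have the colors
\[
f(0),\ f(0);\qquad f(1),\ -f(1);\qquad -f(2),\ -f(2).
\]
Their sum is $2f(0)-2f(2)$. The chain of vertex $1$ lies between the other two but does not affect this sum.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.45cm,y=0.36cm,font=\footnotesize]
\foreach \px/\ca/\cb/\vi/\vt in {0/red/blue/0/0,4/red/blue/1/0,8/blue/red/2/0,18/blue/red/0/1,22/blue/red/1/1,26/red/blue/2/1}{
  \draw[fill=\ca!35] (\px,0) rectangle +(1,1);
  \draw[fill=\cb!35] (\px+1,1) rectangle +(1,2);
  \draw[fill=\ca!35] (\px+2,0) rectangle +(1,1);
  \node at (\px+1.5,-0.9) {$X_{\vi,\vt}$};
}
\foreach \px in {12,14,16}{\draw[blue,very thick] (\px,0.5) -- +(1,0);}
\node at (14.5,-0.9) {$\cE_1$};
\foreach \xa/\xb/\yy/\ca in {2/18/4/red,2/18/4.6/red,6/22/5.6/red,7/23/6.2/blue,11/27/7.2/red,11/27/7.8/red}{
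  \draw[\ca,thick] (\xa,\yy) -- (\xb,\yy);
  \draw[dotted] (\xa,\yy) -- (\xa,1) (\xb,\yy) -- (\xb,1);
}
\end{tikzpicture}
\caption{The layer of the edge joining $0$ and $2$, colored for $f(0)=f(1)=+1$ and $f(2)=-1$. Rectangles are blocks. Only three intervals of the edge gadget $\cE_1$ are drawn.}
\label{fig:layer}
\end{figure}

\section{Gadgets}

The gadgets depend on positive integers $x$, $w$ and $T$, which are fixed in the next section.

\paragraph{3-block.}
The \emph{3-block at position $p$} consists of three blocks:
\[
A:\ x\text{ copies of }[p,p+1],\qquad
B:\ 2x\text{ copies of }[p+1,p+2],\qquad
C:\ x\text{ copies of }[p+2,p+3].
\]
The block $B$ is \emph{central}, and $A,C$ are \emph{outer}. Given a coloring $\chi$ and a 3-block $X$, we write $a_X,b_X,c_X$ for $\chi(A),\chi(B),\chi(C)$, and we put $\sigma_X:=a_X+b_X+c_X$.

\paragraph{Links.}
Let $X$ and $Y$ be 3-blocks at positions $p$ and $p+T$. A \emph{link from $X$ to $Y$} is a copy of one of the intervals
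\[
[p+2,\ p+T]\quad\text{(an \emph{early} link)},\qquad\qquad
[p+3,\ p+T+1]\quad\text{(a \emph{late} link)}.
\]
Both have length $\alpha:=T-2$. An early link meets the blocks $B,C$ of $X$ and the block $A$ of $Y$. A late link meets the block $C$ of $X$ and the blocks $A,B$ of $Y$. Neither meets any other block of $X$ or $Y$.

\paragraph{Edge gadget.}
An \emph{edge gadget} is a set of $w$ pairwise disjoint short intervals.

\medskip
We need two facts about a 3-block on its own.

\begin{lemma}\label{lem:block}
Let $X$ be a 3-block, colored arbitrarily.
\begin{enumerate}
\item[(i)] The edges inside $X$ contribute $\frac12\sigma_X^2-2x-a_Xc_X$ to the energy.
\item[(ii)] Either $a_X=c_X\in\{x,-x\}$, or $x^2-a_Xc_X\ge 2x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum of $\chi(u)\chi(v)$ over all unordered pairs of the $4x$ intervals of $X$ is $\frac12(\sigma_X^2-4x)$. The non-adjacent pairs are those with one interval in $A$ and one in $C$, and they account for $a_Xc_X$.

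(ii) Both $a_X$ and $c_X$ lie in $\{-x,-x+2,\dots,x\}$. If one of them has absolute value at most $x-2$, then $a_Xc_X\le x^2-2x$. Otherwise $a_X=c_X=\pm x$, or $a_Xc_X=-x^2\le x^2-2x$.
\end{proof}

\section{Construction of the graph}

Let $(G,k)$ be an instance of Maximum Cut, with vertices $0,\dots,n-1$ and edges $u_1v_1,\dots,u_mv_m$. We assume $m,k\ge1$, since the other instances are trivial. Set
\[
\lambda:=2nm,\qquad w:=\lambda^3,\qquad x:=\lambda w,\qquad T:=4n+2w.
\]
The graph $H$ is the intersection graph of the following intervals.
\begin{enumerate}
\item For $0\le i<n$ and $0\le t\le m$, a 3-block $X_{i,t}$ at position $tT+4i$.
\item For $0\le i<n$ and $1\le t\le m$, two links from $X_{i,t-1}$ to $X_{i,t}$. Both are early if $i=u_t$, both are late if $i=v_t$, and otherwise one is early and one is late. The $2n$ links with a given $t$ form the \emph{layer} $\cL_t$.
\item For $1\le t\le m$, an edge gadget $\cE_t$, consisting of $[tT-2j,\ tT-2j+1]$ for $j=1,\dots,w$.
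\end{enumerate}
There are $\lambda$ links and $N:=n(m+1)\le\lambda$ 3-blocks. Hence $H$ has $O(\lambda^5)$ vertices, and its model can be written down in polynomial time.

The 3-blocks $X_{0,t},\dots,X_{n-1,t}$ occupy disjoint segments of $[tT,\ tT+4n-1]$. The gadget $\cE_t$ lies in $[(t-1)T+4n,\ tT-1]$, strictly between two consecutive such ranges. Since a link from $X$ to $Y$ has its endpoints in the segments of $X$ and $Y$, we obtain the following.
\begin{enumerate}
\item[(G1)] No edge joins two different 3-blocks, or a 3-block and an edge gadget.
\item[(G2)] A link from $X$ to $Y$ meets either all or none of the intervals of any other 3-block.
\item[(G3)] The neighborhood of every interval of $\cE_t$ is exactly $\cL_t$.
\end{enumerate}
The model uses only the lengths $1$ and $\alpha$. One length would not suffice: a link of $\cL_1$ and three intervals of $\cE_1$ induce $K_{1,3}$, and an interval cannot meet three pairwise disjoint intervals of its own length. So $H$ has interval count exactly two.

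\section{Gadget partitions}

Fix a coloring $\chi$ of $H$. For a 3-block $X$, let $h_X$ be the sum of the colors of the links that meet its central block. For a link $L$ from $X$ to $Y$, put
\[
\tau(L):=\begin{cases}
\chi(L)\,(a_Y-a_X)&\text{if $L$ is early},\\
\chi(L)\,(c_X-c_Y)&\text{if $L$ is late}.
\end{cases}
\]
We split the energy into the following three parts. Here $X$ ranges over all 3-blocks, $L$ over all links, and $LL'$ over all edges of $H$ between two links:
\begin{align*}
D&:=\sum_X\bigl(x^2-a_Xc_X\bigr)+\sum_L\bigl(2x+\tau(L)\bigr),\\
P&:=\sum_{t=1}^m\chi(\cE_t)\,\chi(\cL_t),\\
R&:=\sum_X\Bigl(\tfrac12\sigma_X^2+h_X\sigma_X\Bigr)+\sum_{LL'}\chi(L)\chi(L').
\end{align*}
The part $D$ penalizes broken chains, $P$ measures the cut of $G$, and $R$ is an error term. Let $\Phi_0:=-N(x^2+2x)-2x\lambda$, which does not depend on $\chi$.

\begin{lemma}\label{lem:energy}
Every coloring $\chi$ of $H$ satisfies
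\[
\Phi(\chi)=\Phi_0+D+P+R,\qquad P\ge-x,\qquad R\ge-w.
\]
If $\sigma_X=0$ for all 3-blocks $X$, then also $R\le w$.
\end{lemma}

\begin{proof}
Let $L$ be a link from $X$ to $Y$. The edges joining $L$ to $X$ and $Y$ contribute
\begin{align*}
\chi(L)(b_X+c_X+a_Y)&=\chi(L)\,\sigma_X+\tau(L)&&\text{if $L$ is early},\\
\chi(L)(c_X+a_Y+b_Y)&=\chi(L)\,\sigma_Y+\tau(L)&&\text{if $L$ is late}.
\end{align*}
By (G2), the edges joining $L$ to any other 3-block $Z$ that it meets contribute $\chi(L)\sigma_Z$. So $L$ contributes $\tau(L)$, together with $\chi(L)\sigma_Z$ for each 3-block $Z$ whose central block it meets. Summing over $L$, the edges between links and 3-blocks contribute
\[
\sum_L\tau(L)+\sum_Xh_X\sigma_X .
\]
By (G1) and (G3), the remaining edges of $H$ are of three kinds. Those inside 3-blocks are counted by Lemma~\ref{lem:block}(i), those incident to edge gadgets contribute $P$, and those between links give the last sum in $R$. Adding everything up gives the identity.

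Next, $|P|\le\sum_t w\,|\cL_t|=w\lambda=x$. Finally, the last sum in $R$ has absolute value at most $\lambda^2/2\le w/2$. The first sum in $R$ vanishes if all $\sigma_X$ are zero, and in general
\[
\sum_X\Bigl(\tfrac12\sigma_X^2+h_X\sigma_X\Bigr)
=\tfrac12\sum_X\Bigl((\sigma_X+h_X)^2-h_X^2\Bigr)\ge-\tfrac12N\lambda^2\ge-\tfrac12w .
\]
Both bounds on $R$ follow.
\end{proof}

\paragraph{Reduction.}
Let $f$ be a coloring of $G$. We call a coloring $\chi$ of $H$ \emph{good for $f$} if the following holds for all $i$ and $t$:
\begin{enumerate}
\item the intervals of the outer blocks of $X_{i,t}$, and the early links from $X_{i,t}$, have color $(-1)^tf(i)$;
\item the late links from $X_{i,t}$ have color $-(-1)^tf(i)$.
\end{enumerate}
Nothing is required of central blocks or edge gadgets. If $\chi$ is good for $f$, then in the layer $\cL_t$ the two links of each vertex other than $u_t,v_t$ cancel, and so $\chi(\cL_t)=(-1)^{t-1}\cdot2\bigl(f(u_t)-f(v_t)\bigr)$. Consequently,
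\begin{equation}\label{eq:cut}
\sum_{t=1}^m\bigl|\chi(\cL_t)\bigr|=4\cut_G(f).
\end{equation}

\begin{lemma}\label{lem:good}
If $\chi$ is good for some $f$, then $D=0$. Otherwise $D\ge2x$.
\end{lemma}

\begin{proof}
If $\chi$ is good for $f$, then substitution gives $a_Xc_X=x^2$ for every 3-block $X$ and $\tau(L)=-2x$ for every link $L$. Hence $D=0$.

Now let $\chi$ be any coloring with $D<2x$. Since $|a_X|,|c_X|\le x$ for all $X$, every summand of $D$ is non-negative, and therefore every summand is less than $2x$. By Lemma~\ref{lem:block}(ii), each 3-block $X$ has a sign $s_X\in\{+1,-1\}$ with $a_X=c_X=s_Xx$. For a link $L$ from $X$ to $Y$, the summand $2x+\tau(L)$ then belongs to $\{0,2x,4x\}$, so it is $0$. This means that $s_Y=-s_X$, and that $\chi(L)=s_X$ if $L$ is early and $\chi(L)=-s_X$ if $L$ is late. Thus the signs alternate along each chain, and $\chi$ is good for the coloring $f(i):=s_{X_{i,0}}$.
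\end{proof}

\begin{lemma}\label{lem:iff}
The graph $G$ has a coloring $f$ with $\cut_G(f)\ge k$ if and only if $H$ has a coloring $\chi$ with $\Phi(\chi)\le\Phi_0-4wk+w$.
\end{lemma}

\begin{proof}
Suppose that $\cut_G(f)\ge k$. Color the outer blocks and the links so that $\chi$ is good for $f$. Give each central block the color opposite to that of its outer blocks, so that every $\sigma_X$ is zero. Give all intervals of $\cE_t$ the color $-1$ if $\chi(\cL_t)\ge0$, and the color $+1$ otherwise. Then $D=0$ by Lemma~\ref{lem:good}, $P=-4w\cut_G(f)$ by~\eqref{eq:cut}, and $R\le w$ by Lemma~\ref{lem:energy}. Hence $\Phi(\chi)\le\Phi_0-4wk+w$.

Conversely, suppose that $\Phi(\chi)\le\Phi_0-4wk+w$. Since $R\ge-w$, Lemma~\ref{lem:energy} gives
\[
D+P\le-4wk+2w<0 .
\]
As $P\ge-x$, we get $D<x$. By Lemma~\ref{lem:good}, $\chi$ is good for some $f$, and $D=0$. Using $|\chi(\cE_t)|\le w$ and~\eqref{eq:cut}, we obtain
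\[
-4w\cut_G(f)\le P\le-4wk+2w .
\]
So the integer $\cut_G(f)$ is at least $k-\frac12$, and hence at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The problem is in NP, since a cut is a certificate. By~\eqref{eq:energy} and Lemma~\ref{lem:iff}, $G$ has a cut with at least $k$ edges if and only if $H$ has a cut with at least
\[
k':=\Bigl\lceil\tfrac12\bigl(|E(H)|-\Phi_0+4wk-w\bigr)\Bigr\rceil
\]
edges. The graph $H$ has interval count two, and $H$, its model and $k'$ are computable in polynomial time. As Maximum Cut is NP-hard on simple graphs~\cite{gjs}, the theorem follows.
\end{proof}

\section{Conclusion}

We have reproved the NP-completeness of Maximum Cut for interval count two without reordering any chains and without determining the optimal coloring of any central block. The argument relies on a large ratio between the two lengths, because a link passes over $n-1$ 3-blocks and a whole edge gadget. This ratio is $O(n^3m^3)$ here and linear in $n$ in~\cite{br}. Neither proof, therefore, settles the case of unit interval graphs, or the following case of a question of Barsukov and Roy.

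\begin{question}
Is there a constant $c>1$ for which Maximum Cut is NP-complete on intersection graphs of intervals of lengths $1$ and $c$?
\end{question}

\end{document}
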